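\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}

\title{Short proofs of the feasibility theorems for\\ MIMO interference alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler, Cartwright, and Tse proved that $K\geq 3$ users, with $N$ antennas at
every node and $d$ streams each, can align their interference over a generic
constant channel exactly when $2N\geq (K+1)d$. The existing proofs of
sufficiency use either Schubert calculus or a rank computation for a specially
built channel. We replace these by one dimension count, which compares two
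solutions for the same channel and comes down to $a^2+b^2\geq 2ab$.

We also give a short proof of their other characterization, for three users
with $M$ transmit and $N$ receive antennas, including the number of solutions
in the boundary case.
\end{abstract}

\section{Introduction}

When several wireless links share a band, each receiver has to separate its own
signal from all the others. Interference alignment makes room for this by
steering the unwanted signals into a common subspace. Given enough time or
frequency diversity, it provides $K/2$ degrees of freedom to $K$
users~\cite{CJ08}. When the only diversity comes from multiple antennas, the
gain depends on whether a certain system of bilinear equations can be solved.

Yetis et al.~\cite{YGJK10} suggested deciding this by comparing the number of
equations with the number of unknowns. A surplus of equations does rule out
alignment~\cite{BCT11a,RLL12}. The converse is harder, and is false in general.
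Bresler, Cartwright, and Tse~\cite{BCT14} proved it for the fully symmetric
channel with at least three users. They also found the exact feasible region
for three users with different numbers of transmit and receive antennas.

This paper gives simpler proofs of both results. For the fully symmetric
channel the idea is as follows. If alignment failed despite a favorable count,
then every channel with one solution would have an unexpectedly large family of
them. We therefore fix one solution and count the ways of having a second. A
second strategy that overlaps the first places fewer new constraints on the
channel, but such strategies are also scarcer. An elementary inequality shows
that the scarcity always compensates for the lost constraints. For three users
we write signals as polynomials, find a solution spanned by monomials for one
channel, and perturb it.

Section~\ref{sec:model} sets up the problem, and Section~\ref{sec:main} states
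the theorems and compares our proofs with earlier ones. Necessity is proved in
Section~\ref{sec:necessary} and sufficiency in Section~\ref{sec:sufficient}.
Section~\ref{sec:counting} counts the three-user solutions, and
Section~\ref{sec:conclusion} concludes.

\section{The MIMO interference channel}
\label{sec:model}

There are $K\geq 3$ transmitters with $M$ antennas each and $K$ receivers with
$N$ antennas each. A constant matrix $H_{ij}\in\C^{N\times M}$ carries the
signal of transmitter~$j$ to receiver~$i$. To send $d\geq 1$ streams,
transmitter~$j$ signals in a $d$-dimensional subspace $U_j\subseteq\C^M$, and
receiver~$i$ applies a $d$-dimensional space $V_i\subseteq\C^N$ of linear
filters. All interference is removed when
\begin{equation}\label{e:align}
v^{T}H_{ij}u=0\qquad\text{for all } i\neq j,\ v\in V_i,\ u\in U_j .
\end{equation}
Conjugating each $V_i$ turns this into the Hermitian orthogonality condition
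of~\cite{BCT14}. The direct links $H_{ii}$ do not occur in~\eqref{e:align}, and
once the subspaces are chosen, a generic $H_{ii}$ pairs $V_i$ with $U_i$
nondegenerately. As in~\cite{BCT14}, we therefore consider
only~\eqref{e:align}.

A \emph{channel} is a point $H=(H_{ij})_{i\neq j}$ of the vector space
$\HH=(\C^{N\times M})^{K(K-1)}$. A \emph{strategy} is a point $s=(U_j,V_i)$ of
\[
\calS=G(d,M)^K\times G(d,N)^K,
\]
where $G(d,n)$ is the Grassmannian of $d$-dimensional subspaces of $\C^n$, a
projective variety of dimension $d(n-d)$. We call $s$ a \emph{solution} for $H$
if \eqref{e:align} holds. Alignment is \emph{feasible} if a generic channel,
meaning every channel outside some proper algebraic subset of $\HH$, has a
solution.

We assume $d\leq\min(M,N)$ throughout. Otherwise there are no strategies, and
the criteria in both theorems below fail.

\section{Main results}
\label{sec:main}

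The following are the two characterizations in~\cite[Sec.~III]{BCT14}. The
statements are theirs, and our contribution lies in the proofs.

\begin{theorem}\label{t:three}
Let $K=3$ and $N\geq M$. Alignment is feasible precisely when
\begin{equation}\label{e:three}
(2r+1)d\leq\max\big(rN,(r+1)M\big)\qquad\text{for all integers } r\geq 0 .
\end{equation}
If \eqref{e:three} holds and $M+N=4d$, then a generic channel has exactly one
solution when $N>M$, and exactly $\binom{2d}{d}$ solutions when $N=M$.
\end{theorem}

The case $N<M$ follows by transposing~\eqref{e:align}. The feasibility
criterion was found independently by Wang, Gou, and Jafar~\cite{WGJ14}. We keep
the alignment paths of~\cite{BCT14,WGJ14}, and we take from~\cite{BCT14} the
block matrices that describe them and the special channel used to test their
rank. Three things change. The induction in the appendix of~\cite{BCT14} is
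replaced by reading off a kernel. One formula for a set of exponents replaces
the two cases of their construction, its remainder terms, and its independence
lemma. Finally, uniqueness follows from the same inequality as necessity.

\begin{theorem}\label{t:square}
Let $K\geq 3$ and $M=N$. Alignment is feasible precisely when $2N\geq(K+1)d$.
\end{theorem}

We know of three earlier proofs of sufficiency. The one in~\cite{BCT14}
computes the class of an orthogonality condition in a Chow ring and then
exhibits a nonzero product of Schubert classes, in three parity cases. The one
in~\cite{BCT11a} linearizes \eqref{e:align} at an explicit channel; for even
$K$, that channel is assembled from blocks of sizes $\lfloor d/2\rfloor$ and
$\lceil d/2\rceil$, placed according to the parity of the user. Ruan, Lau, and
Win~\cite{RLW13} also linearize and construct a channel at which the
linearization has full rank, and they cover all $M,N\geq 2d$. In addition,
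Razaviyayn, Lyubeznik, and Luo~\cite{RLL12} treat the case in which $d$ divides
the numbers of antennas.

Our proof of Theorem~\ref{t:square} consists of Lemma~\ref{l:incidence}, which
is the usual count for necessity, and Proposition~\ref{p:many}. It has no
linearization, special channel, intersection theory, or division into cases,
and it covers the range of~\cite{RLW13} with no extra work.

The method has precedents outside this subject. It is a geometric form of the
second moment method, and related dimension counts occur in work on isotropic
subspaces of alternating forms~\cite{BGH87} and on linear spaces in
hypersurfaces~\cite{DM98,Wal08}. Its linearized relative is Schofield's
analysis of subrepresentations of general quiver representations~\cite{Sch92},
from which Reineke~\cite{Rei22} derived an analogue of Theorem~\ref{t:square}
for several maps between a single pair of vector spaces. We use no result from
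any of these papers.

\section{Necessary conditions}
\label{sec:necessary}

We need two textbook facts~\cite[Ch.~I, \S5.2 and \S6.3]{Shaf}. Varieties are
quasi-projective over~$\C$, and the topology is the Zariski topology unless
stated otherwise.

\begin{theorem}[Closed images and dimension of fibers]\label{t:ag}
\mbox{}
\begin{enumerate}
\item If $X$ is projective, the projection $X\times Y\to Y$ takes closed sets
to closed sets.
\item Let $f\colon X\to Y$ be a morphism of irreducible varieties with dense
image. Then $\dim X\geq\dim Y$, every nonempty fiber has dimension at least
$\dim X-\dim Y$, and the fibers over some nonempty open subset of $Y$ have
exactly this dimension.
\end{enumerate}
\end{theorem}

Applying the second part to irreducible components gives the usual rules for
any morphism of nonempty varieties $X\to Y$. If all fibers have dimension at
most $e$, then $\dim X\leq\dim Y+e$. If all fibers are nonempty and have
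dimension at least $e$, then $\dim X\geq\dim Y+e$.

For a strategy $s$, let $L_s\subseteq\HH$ be the set of channels that it
solves. Regard $H_{ij}$ as the linear functional
$v\otimes u\mapsto v^TH_{ij}u$ on $\C^N\otimes\C^M$. Then \eqref{e:align} says
that $H_{ij}$ vanishes on $V_i\otimes U_j$, so $L_s$ is a linear subspace of
codimension $K(K-1)d^2$. The number of unknowns minus the number of equations
is
\[
t=\dim\calS-K(K-1)d^2=Kd\big(M+N-(K+1)d\big).
\]
Let $\FF=\bigcup_s L_s$ be the set of channels that have a solution. The next
lemma is standard; compare~\cite{BCT11a,BCT14,GBS14}.

\begin{lemma}\label{l:incidence}
The set $\FF$ is closed, so alignment is feasible if and only if $\FF=\HH$. If
$\FF=\HH$, then $t\geq0$, and the solution set of a generic channel has
dimension~$t$. If $\FF\neq\HH$, then the solution set of every $H\in\FF$ has
dimension at least $t+1$.
\end{lemma}

\begin{IEEEproof}
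Consider the closed set $\II=\{(s,H):H\in L_s\}\subseteq\calS\times\HH$.
Projecting to $\calS$ gives $\dim\II=\dim\HH+t$. Changes of basis at the nodes
act transitively on $\calS$, so $\II$ is an image of
$\mathrm{GL}_M^K\times\mathrm{GL}_N^K\times L_s$ for any one $s$, and is
therefore irreducible. Its projection $\FF$ is irreducible, and is closed by
the first part of Theorem~\ref{t:ag}. Now apply the second part to
$\II\to\FF$, noting that $\dim\FF<\dim\HH$ if $\FF\neq\HH$.
\end{IEEEproof}

For $M=N$, the inequality $t\geq0$ is the necessity half of
Theorem~\ref{t:square}. A reader interested only in that theorem can now go to
Proposition~\ref{p:many}.

For the rest of this section let $K=3$ and $N\geq M$, and read user indices
modulo~$3$. Collect the six cross links into two maps
$P,Q\colon(\C^M)^3\to(\C^N)^3$, given by
\[
(Px)_i=H_{i,i+1}x_{i+1},\qquad (Qx)_i=H_{i,i+2}x_{i+2}.
\]
For $r\geq0$ define $A_r\colon\C^{3(r+1)M}\to\C^{3rN}$ by
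\[
A_r(x^0,\dots,x^r)=(Px^1-Qx^0,\ \dots,\ Px^r-Qx^{r-1}),
\]
where the superscripts are indices. Identify $\C^n$ with the polynomials in $z$
of degree less than $n$. The \emph{shift channel} is
\[
H_{i,i+1}f=f,\qquad H_{i,i+2}f=z^{N-M}f .
\]

\begin{lemma}\label{l:rank}
Each $A_r$ has full rank at the shift channel, and hence at a generic channel.
\end{lemma}

\begin{IEEEproof}
At the shift channel, the kernel is given by $x^l_j=z^{l(N-M)}x^0_{j+l}$ for
$0\leq l\leq r$. Its elements correspond to the triples $x^0$ of polynomials of
degree less than $M-r(N-M)$. Its dimension is thus $3\max(0,(r+1)M-rN)$, the
least possible for a matrix of this size.
\end{IEEEproof}

\begin{lemma}\label{l:chain}
Suppose that $A_r$ has full rank at $H$, and that subspaces $U_j,V_i$ of
arbitrary dimensions satisfy~\eqref{e:align}. Put $U=U_1\times U_2\times U_3$
and $V=V_1\times V_2\times V_3$. Then
\[
(r+1)\dim U+r\dim V\leq 3\max\big(rN,(r+1)M\big).
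\]
\end{lemma}

\begin{IEEEproof}
The map $A_r$ sends $U^{r+1}$ into the annihilator of $V^r$, which has
dimension $3rN-r\dim V$. So the left side is at most $3rN+\dim\ker A_r$, and
this equals the right side.
\end{IEEEproof}

If alignment is feasible, then the shift channel has a solution by
Lemma~\ref{l:incidence}. Lemma~\ref{l:chain} with $\dim U=\dim V=3d$ then
gives~\eqref{e:three}.

\section{Sufficient conditions}
\label{sec:sufficient}

The two subsections below are independent of each other. The first treats three
users with $M<2d$, and the second treats any number of users with $M,N\geq2d$.

\subsection{Three users}

\begin{proposition}\label{p:three}
If $K=3$, $N\geq M$, $M<2d$, and \eqref{e:three} holds, then every channel has
a solution.
\end{proposition}

\begin{IEEEproof}
Put $p=2d-M>0$ and $q=N-2d$. Condition~\eqref{e:three} says that for each $r$,
either $d\leq rq$ or $(r+1)p\leq d$. The second alternative fails when $r$
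equals $R=\lfloor d/p\rfloor$, so
\begin{equation}\label{e:R}
Rp\leq d\leq Rq .
\end{equation}
In particular $R,q\geq1$. Consider the linear system
\begin{equation}\label{e:system}
Px^n=Qx^{n-q}\qquad(q\leq n<d)
\end{equation}
in the unknowns $x^0,\dots,x^{d-1}\in(\C^M)^3$. It is enough to solve it so
that, for each $j$, the vectors $x_j^0,\dots,x_j^{d-1}$ are independent.
Indeed, let $U_j$ be their span. The interference at receiver $i$ is spanned by
the $2d$ vectors $(Px^n)_i$ and $(Qx^n)_i$, and by \eqref{e:system} we may omit
$(Px^n)_i$ for $n\geq q$. It therefore has dimension at most $d+q=N-d$, and we
can choose $V_i$ in its annihilator.

At the shift channel, take
\[
x^n_j=z^{e(n)},\qquad e(n)=n+p\lfloor n/q\rfloor .
\]
The exponents increase strictly, and \eqref{e:R} gives
$e(d-1)\leq d-1+p(R-1)<M$, so these are independent vectors in $\C^M$. They
satisfy \eqref{e:system} because $e(n)-e(n-q)=q+p=N-M$.

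It remains to perturb this solution. Grouping the unknowns by $n$ modulo $q$
writes the matrix of \eqref{e:system} as a direct sum of maps $A_r$. At the
shift channel we have just found a nonzero vector in the kernel of each
summand, so each is surjective by Lemma~\ref{l:rank}. We can thus choose a set
of columns of the matrix that forms an invertible square submatrix. Solving for
the corresponding coordinates, with the others held fixed, extends our solution
of \eqref{e:system} continuously to all nearby channels. Independence persists
under small perturbations. The algebraic set $\FF$ therefore contains a
Euclidean ball, and so equals~$\HH$.
\end{IEEEproof}

For example, if $(M,N,d)=(3,5,2)$, then at the shift channel each transmitter
uses $1,z^2$. The interference at each receiver is spanned by $1,z^2,z^4$,
which leaves two dimensions free.

\subsection{Any number of users}

\begin{proposition}\label{p:many}
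If $M,N\geq2d$ and $M+N\geq(K+1)d$, then every channel has a solution.
\end{proposition}

\begin{IEEEproof}
Fix a strategy $s'=(U_j',V_i')$, put $L=L_{s'}\subseteq\FF$, and let
\[
\JJ=\{(s,H)\in\calS\times L: H\in L_s\}.
\]
If $\FF\neq\HH$, then every fiber of $\JJ\to L$ has dimension at least $t+1$ by
Lemma~\ref{l:incidence}. So it suffices to prove that $\dim\JJ\leq\dim L+t$.

We use the other projection, $\JJ\to\calS$. Divide $\calS$ into finitely many
locally closed pieces according to the values of
\[
a_i=\dim(V_i\cap V_i'),\qquad b_j=\dim(U_j\cap U_j').
\]
To specify $V_i$, choose the $a_i$-dimensional subspace $W=V_i\cap V_i'$ of
$V_i'$, and then the $(d-a_i)$-dimensional subspace $V_i/W$ of $\C^N/W$. These
choices form a family of dimension at most
\[
a_i(d-a_i)+(d-a_i)(N-d)=d(N-d)-a_i(N-2d+a_i).
\]
The same count applies to $U_j$, so the piece has dimension at most
$\dim\calS-c$, where
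\[
c=\sum_i a_i(N-2d+a_i)+\sum_j b_j(M-2d+b_j).
\]

The fiber over $s$ is $L\cap L_s$. For $H\in L$, the functional $H_{ij}$ is
subject only to vanishing on $V_i'\otimes U_j'$. Since
\[
(V_i\otimes U_j)\cap(V_i'\otimes U_j')=(V_i\cap V_i')\otimes(U_j\cap U_j'),
\]
vanishing on $V_i\otimes U_j$ imposes exactly $d^2-a_ib_j$ further linear
conditions. The part of $\JJ$ over our piece thus has dimension at most
\[
\dim\calS-c+\dim L-\sum_{i\neq j}(d^2-a_ib_j)
=\dim L+t+\sum_{i\neq j}a_ib_j-c .
\]

Finally, for $0\leq a,b\leq d$ we have $a,b\geq ab/d$ and $a^2+b^2\geq2ab$. The
two hypotheses therefore give, in turn,
\begin{equation}\label{e:key}
a(N-2d+a)+b(M-2d+b)\ \geq\ \frac{ab}{d}(M+N-4d)+2ab\ \geq\ (K-1)ab .
\end{equation}
Sum \eqref{e:key} over the pairs $(a,b)=(a_i,b_j)$ with $i\neq j$ and divide by
$K-1$. The result is $c\geq\sum_{i\neq j}a_ib_j$, so $\dim\JJ\leq\dim L+t$.
\end{IEEEproof}

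\begin{IEEEproof}[Proof of Theorem~\ref{t:square}]
Necessity is contained in Lemma~\ref{l:incidence}. Conversely,
$2N\geq(K+1)d$ and $K\geq3$ imply $N\geq2d$, so Proposition~\ref{p:many}
applies.
\end{IEEEproof}

The feasibility criterion of Theorem~\ref{t:three} also follows. Its necessity
was shown in Section~\ref{sec:necessary}. Its sufficiency is
Proposition~\ref{p:three} when $M<2d$, and Proposition~\ref{p:many} when
$N\geq M\geq2d$.

\section{Counting feasible strategies}
\label{sec:counting}

The next proposition completes the proof of Theorem~\ref{t:three}. Its square
case is the eigenvector argument of~\cite{CJ08,BCT14}, included for
completeness.

\begin{proposition}
Let $K=3$, $N\geq M$, and $M+N=4d$, and suppose that \eqref{e:three} holds. A
generic channel has one solution if $N>M$, and $\binom{2d}{d}$ solutions if
$N=M$.
\end{proposition}

\begin{IEEEproof}
Suppose that $N>M$. Then $M<2d$, so a solution exists by
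Proposition~\ref{p:three}. In the notation of its proof we have $p=q$, so
\eqref{e:R} gives $d=Rp$. Hence
\[
rN=(2r+1)d+(r-R)p,\qquad (r+1)M=(2r+1)d+(R-1-r)p,
\]
and \eqref{e:three} is an equality for both $r=R-1$ and $r=R$.

Take a channel at which $A_{R-1}$ and $A_R$ have full rank, and let $(U_j,V_i)$
and $(U_j',V_i')$ be two solutions. Put
\[
\alpha=3d-\sum_j\dim(U_j\cap U_j'),\qquad
\beta=3d-\sum_i\dim(V_i\cap V_i').
\]
The subspaces $(U_j+U_j',\,V_i\cap V_i')$ satisfy \eqref{e:align} and have total
dimensions $3d+\alpha$ and $3d-\beta$. For $r\in\{R-1,R\}$,
Lemma~\ref{l:chain} therefore gives $(r+1)\alpha\leq r\beta$. The subspaces
$(U_j\cap U_j',\,V_i+V_i')$ give the reverse inequality. Thus
$(r+1)\alpha=r\beta$ for two consecutive values of $r$. This forces
$\alpha=\beta=0$, so the two solutions coincide.

Now suppose that $N=M=2d$ and that all $H_{ij}$ are invertible. Condition
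\eqref{e:align} says that $H_{i,i+1}U_{i+1}$ and $H_{i,i+2}U_{i+2}$ both equal
the annihilator of $V_i$. In other words, it determines $V_i$ and requires
$U_{i+2}=T_iU_{i+1}$, where $T_i=H_{i,i+2}^{-1}H_{i,i+1}$. Solutions therefore
correspond bijectively to the $d$-dimensional invariant subspaces $U_1$ of
$T_2T_1T_3$. This product can be any invertible matrix, so generically it has
$2d$ distinct eigenvalues. Its invariant subspaces are then the sums of
eigenlines, and $\binom{2d}{d}$ of them have dimension~$d$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

Both halves of the fully symmetric theorem are dimension counts. Counting
channels together with one solution gives necessity, and counting them together
with two gives sufficiency. Inequality~\eqref{e:key} also shows where the
second count stops working, since its left side can be negative once $M<2d$.
For three users, that range is handled by the shift channel and its monomial
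solution.

\end{document}
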